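# Beyond Volume Sampling for the Column Subset Selection Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well exactly $k$ columns of a real $m\times n$ matrix $A$ can approximate $A$. Let $A_k$ be the best rank-$k$ approximation to $A$, and let $r$ be the smaller of $k$ and the integer part of the stable rank of $A-A_k$. We give a two-stage algorithm that runs in $O(\min\{mn^2,m^2n\})+k^{O(1)}$ time and returns a matrix $C$ of $k$ columns of $A$. With probability at least $0.8$,
$$\|A-P_CA\|_F^2\le O\!\left(\frac{k}{\log^{c_0}(2r)}\right)\|A-A_k\|_F^2,$$
$$\|A-P_CA\|_2^2\le O\!\left(\frac{k(n-k)}{\log^{c_0}(2\min\{k,n-k\})}\right)\|A-A_k\|_2^2,$$
where $c_0>0$ is an absolute constant. The first bound beats the factor $k+1$ of volume sampling whenever $r\to\infty$. To our knowledge, the second is the first asymptotic improvement, even existentially, of the factor $k(n-k)+1$ known since the 1990s.

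## 1 Introduction

This paper concerns the Column Subset Selection Problem (CSSP).

**Definition 1 (The CSSP).** Given $A\in\mathbb R^{m\times n}$ and a positive integer $k$, find a matrix $C$ consisting of $k$ columns of $A$ that minimizes $\|A-P_CA\|_\xi$. Here $P_C=CC^+$, and $\xi=2$ or $F$.

We assume $\operatorname{rank}A>k$, since otherwise zero error is easy to attain.

### 1.1 Complexity of the CSSP

The CSSP is NP-hard [Sh]. Algorithms are usually measured against the lower bound $\|A-A_k\|_\xi$. In the spectral norm, the best possible worst-case ratio is unknown even if running time is ignored.

### 1.2 The CSSP and well-conditioned submatrices

Column selection, sensor placement and empirical interpolation share one task: given an $n\times k$ matrix with orthonormal columns, find a $k\times k$ submatrix with a small inverse. Maximizing the volume gives an inverse of spectral norm at most $\sqrt{k(n-k)+1}$. Goreinov, Tyrtyshnikov and Zamarashkin [GTZ] conjectured that $\sqrt n$ is attainable. This was recently proved for $k=2$ [SP]. For general $k$, the known bounds still have order $\sqrt{k(n-k)}$; see [Su].

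### 1.3 Our main results

Set $c_0=10^{-6}$, $E=A-A_k$, $\bar k=\min\{k,n-k\}$, and
$$r=\min\left\{k,\ \left\lfloor \|E\|_F^2/\|E\|_2^2\right\rfloor\right\}.$$

**Theorem 1.** *Algorithm 1 runs in $O(\min\{mn^2,m^2n\})+k^{O(1)}$ time. With probability at least $0.8$, it returns a matrix $C$ of exactly $k$ columns of $A$ that satisfies both*
$$\|A-P_CA\|_F^2\le O\!\left(\frac{k}{\log^{c_0}(2r)}\right)\|E\|_F^2,\qquad
\|A-P_CA\|_2^2\le O\!\left(\frac{k(n-k)}{\log^{c_0}(2\bar k)}\right)\|E\|_2^2 .$$

**Corollary 1.** *Every real $n\times k$ matrix with orthonormal columns, $n>k$, has a $k\times k$ submatrix whose inverse has squared Frobenius norm $O(k(n-k)/\log^{c_0}(2\bar k))$. The same bound therefore holds for the squared spectral norm.*

Boutsidis, Mahoney and Drineas [BMD] obtained Frobenius error $O(k\log^{1/2}k)\|E\|_F$ and spectral error $O(k\log^{1/2}k)\|E\|_2+O(k^{3/4}\log^{1/4}k)\|E\|_F$. The first inequality of Theorem 1 implies both bounds.

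When $r\to\infty$, that inequality also improves by an unbounded factor on the later bounds $(k+1)\|E\|_F^2$ and $\|E\|_2^2+k\|E\|_F^2$ for the squared errors [DR, Os]. Some dependence on $r$ is necessary, because the factor $k+1$ is tight on matrices with $r=1$ [DRVW]. The second inequality involves no condition on the spectrum of $A$.

The improvement is asymptotic only. The exponent $c_0$ is tiny, and we have not optimized it. We do not prove the conjecture of [GTZ].

## 2 Background and prior work

### 2.1 Notation and linear algebra

All implied constants are absolute. We write $|v|$ for the Euclidean norm, $a_+=\max\{a,0\}$, and $X_S$ for the columns of $X$ indexed by $S$. The columns of $V_k$ are the top $k$ right singular vectors of $A$.

Most of the paper concerns a finite family $(u_x)_{x\in\mathcal X}$ in $\mathbb R^r$. Put $p=1/|\mathcal X|$, and let $\mathbf E_x$ be the uniform average over $\mathcal X$. We assume $\mathbf E_xu_xu_x^T=I$.

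A *state* is a set $S\subseteq\mathcal X$ that indexes linearly independent vectors. A *basis* is a state of size $r$. Let $\operatorname{vol}(S)$ be the Gram determinant of $S$, let $M_S=\sum_{x\in S}u_xu_x^T$, and let $P_S$ be the projection onto $\ker M_S$. Define
$$d_S=r-|S|,\qquad N(S)=1+\operatorname{tr}M_S^+,\qquad \Psi(S)=(d_S+1)N(S).$$
Inverting the Gram matrix gives
$$N(S+x)=N(S)+\frac{1+u_x^TM_S^+u_x}{u_x^TP_Su_x},\qquad \operatorname{vol}(S)\operatorname{tr}M_S^+=\sum_{i\in S}\operatorname{vol}(S-i).\tag{1}$$

For $s>0$, put $Q_s=s^2(M_S+s^2I)^{-1}$, $t(s)=\operatorname{tr}Q_s$ and $f_S(s)=\log\det(I+s^2M_S^+)$. Then $t$ is nondecreasing, and
$$f_S'(s)=2(t(s)-d_S)/s,\qquad 0\le t(s)-d_S\le f_S(s).\tag{2}$$

To a nonzero matrix $0\preceq Q\preceq I$ we attach
$$h_x=u_x^TQu_x,\qquad \mu_x=\frac{ph_x}{\operatorname{tr}Q},\qquad \hat u_x=\frac{Q^{1/2}u_x}{\sqrt{h_x}},\qquad c_{xz}=\hat u_x^T\hat u_z .$$
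Under $\mathbf E_\mu$, the indices $x,z$ are independent with law $\mu$. Thus
$$(\operatorname{tr}Q)\,\mathbf E_\mu\hat u_x\hat u_x^T=Q,\qquad (\operatorname{tr}Q)\sum_z\mu_zc_{xz}^2\le1.\tag{3}$$

To *pivot* at $S$ is to add an index drawn from the law $\mu$ attached to $P_S$. By (1), $\Psi$ is a supermartingale under pivoting. If we pivot until the kernel has dimension $d$, the added set equals $\mathcal J$ with probability
$$\binom{d_S}{d}^{-1}p^{|\mathcal J|}\operatorname{vol}(S\cup\mathcal J)/\operatorname{vol}(S).\tag{4}$$

### 2.2 Related prior work

| Method | Norm | Bound on the squared error |
|---|---|---|
| Rank-revealing QR, maximum volume [HP, GE, GTZ] | $2$ | $(k(n-k)+1)\lVert E\rVert_2^2$ |
| Volume sampling [DRVW, DR] | $F$ | $(k+1)\lVert E\rVert_F^2$ |
| Elimination after one SVD [Os] | $F$ | $(k+1)\lVert E\rVert_F^2$ |
| Elimination after one SVD [Os] | $2$ | $\lVert E\rVert_2^2+k\lVert E\rVert_F^2$ |

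*Table 1: Worst-case bounds for exactly $k$ columns.*

For the problem in Corollary 1, interlacing polynomials improve the spectral bound without changing its order [Xu]. The best previous bound on the squared Frobenius norm is $k(n-k+1)$; see [KO]. Smaller errors for the CSSP are known with more than $k$ columns [BDM], or under assumptions on the leading singular values [DKM].

We borrow several tools. Our initial sampling is that of [BMD]. Our deterministic stage combines the elimination of [Os], a barrier argument in the style of [BSS], and a theorem of [CNW]. Pivoting is the standard sampler for projection determinantal processes, applied to the CSSP in [CK]; its rejection form appears in [BTA]. Column exchanges are used in [GE]. The comparison with independent sampling in Lemma 5 is in the spirit of [NST], and the second half of Lemma 7 is a small-ball argument as in [Me]. Our contribution is the dichotomy of Section 3.3 and its proof.

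## 3 A two-stage algorithm for the CSSP

A deterministic stage selects $k-r$ columns and leaves a problem on $O(r)$ vectors in $\mathbb R^r$. A randomized stage selects the other $r$ columns.

### 3.1 Detailed description of our main algorithm

**Initial setup.** Stack $V_k^T$ on top of $\sqrt kE/\|E\|_F$. Sample $1600k^2$ columns of this matrix independently, with probabilities $\pi_i$ proportional to their squared norms, and scale column $i$ by $(1600k^2\pi_i)^{-1/2}$. Let $\tilde V$ and $\tilde E$ be the resulting samples of $V_k^T$ and $E$. Set
$$W=(\tilde V\tilde V^T)^{-1/2}\tilde V,\qquad Y=\tilde E(I-W^TW),\qquad \Lambda_d=\frac{6\|E\|_F^2}{r}\cdot\frac{k-r/2}{d-r/2}.$$

**Deterministic stage.** Write $w_i,y_i$ for the columns of the current $W,Y$. For $d=k,\dots,r+1$, put $F=YY^T$ and $R=(\Lambda_{d-1}I-F)^{-1}$. Select an index $i$ with $w_i\ne0$ and
$$(d-r/2)\frac{y_i^TR^2y_i}{\operatorname{tr}FR^2}+y_i^TRy_i\le|w_i|^2.\tag{5}$$
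Replace $Y$ by $Y-y_iw_i^TW/|w_i|^2$. Then multiply $W$ on the left by a matrix whose rows are an orthonormal basis of $w_i^\perp$.

After these steps, apply Theorem 2 of the Appendix to $W$ stacked on $Y/\sqrt{\Lambda_r}$. This gives rescaled submatrices $W',Y'$ on a set $\mathcal X$ of $O(r)$ columns. Define
$$u_x=|\mathcal X|^{1/2}(W'W'^T)^{-1/2}w'_x .$$

**Randomized stage.** The parameters are
$$L=\log^{c_0}(2r),\quad H=L^{31},\quad \zeta=e^{-H},\quad \eta=L^{-200},\quad \epsilon=L^{-3000},\quad \delta=\epsilon^{100}.$$

We first define a *probe* of a pair $(S,\sigma)$, where $S$ is a nonempty state and $\sigma>0$. Draw $s$ uniformly from $[\delta\sigma,\sigma]$, and use the quantities attached to $Q=Q_s$. With $t=t(s)$, set
$$\beta=\frac{t-d_S}{t},\quad J=I-(1+\beta)Q,\quad j_{xz}=\hat u_x^TJ\hat u_z,\quad D_1=\mathbf E_\mu|j_{xx}|,\quad D_2=t\,\mathbf E_\mu c_{xz}^2j_{xz}^2 .$$
Each of $\|J\|_2$, $D_1$ and $D_2$ is at most $1$. Let $\xi_x$ be independent centered Poisson variables of variance $t\mu_x$. Put $\Xi_x=\sum_z\xi_zc_{xz}j_{xz}$ and $\theta=D_2^2/1000$. Choose $\omega$ uniformly from the three options
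$$\omega_x=0,\qquad \omega_x=-\tfrac14D_1t\mu_x\operatorname{sgn}j_{xx},\qquad \omega_x=\theta\left(\xi_x+\tfrac12D_2t\mu_x\operatorname{sgn}\Xi_x\right).$$
Let $\nu_x=s^2(p+\omega_x/h_x)$, with $\nu_x=s^2p$ if $h_x=0$. In every case $\nu_x\ge s^2p/2$.

Now form three weighted families: $S$ with weights $1$, a copy of $\mathcal X$ with weights $\nu_x-s^2p/2$, and another copy with weights $s^2p/2$. Draw a basis from their disjoint union, with probability proportional to $\operatorname{vol}$ times the product of the weights. The probe returns the state $S'$ formed by the members of this basis that come from the first two families.

Next we define a *round* from a state $S_0$. Put
$$\alpha^2=\Psi(S_0),\quad d_0=d_{S_0},\quad d_1=\lfloor\delta^2d_0\rfloor,\quad d_2=\lceil e^{-H}d_1\rceil,\quad \rho=\frac{d_2}{L^2\alpha},\quad q=\lceil\delta d_2\rceil .$$
A state $S'$ is an *improvement* if $\Psi(S')\le(1-\delta)\alpha^2$ and $N(S')\le e^{2H}N(S_0)$.

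1. Pivot from $S_0$ to a basis. Let $S^{(d)}$ be the state reached when the kernel has dimension $d$.
2. Start from $T=S^{(0)}$. For the current $T$, put $\ell_i=M_T^{-1}u_i$ and $X_{ix}=\ell_i^Tu_x$. Call $(i,x)\in T\times\mathcal X$ *useful* if $X_{ix}\neq0$ and $f_{T-i+x}(\rho)\le f_T(\rho)-\log2$. Let $\mathcal Z=\sum_{\text{useful}}pX_{ix}^2$. If $\mathcal Z<\zeta^2\alpha^2/L$, stop exchanging. Otherwise draw a useful pair with probability $pX_{ix}^2/\mathcal Z$, replace $T$ by $T-i+x$, and repeat. Make at most $q$ exchanges.
3. Run $r$ independent probes on $(T,\rho)$ and on each pair $(S^{(d)},d/(\epsilon\alpha))$ with $d_2<d\le d_1$.
4. Return $T$ if $\Psi(T)\le16r/L$. Otherwise return an improvement if a probe found one, and $S_0$ if none did.

> **Algorithm 1.** *Input:* $A$ and $k$. *Output:* $k$ columns of $A$.
>
> 1. **Initial setup.** Compute the SVD of $A$, and form $W$ and $Y$.
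> 2. **Deterministic stage.** Select $k-r$ indices by (5), and form $(u_x)_{x\in\mathcal X}$.
> 3. **Randomized stage.** Start from $S=\emptyset$. While $\Psi(S)>16r/L$, replace $S$ by the result of a round, for at most $r$ rounds. Skip the rounds if $r$ is below a large absolute constant. Complete $S$ to a basis by pivoting.
> 4. Return the columns of $A$ selected in steps 2 and 3.

### 3.2 Running time analysis

We use exact real arithmetic and exact sampling of scalar random variables. The SVD costs $O(\min\{mn^2,m^2n\})$. Within the same time, a QR factorization of the distinct sampled columns reduces $\tilde E$ to $O(k^2)$ rows.

All later matrices have dimensions $O(k^2)$, and there are polynomially many steps. The basis in a probe is drawn by whitening the weighted vectors and pivoting. The remaining cost is therefore $k^{O(1)}$.

### 3.3 Intuition underlying our main algorithm

Pivoting alone gives $\mathbf E\operatorname{tr}M_T^{-1}\le r$. To do better, we distinguish two cases.

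If the residual vectors $P_Su_x$ have many large correlations, reweighting lowers $\Psi$ by a factor $1-\delta$. The probes find such gains, which accumulate over the rounds.

Otherwise the residual vectors resemble a Gaussian sample. Random pivots then exclude all essentially bounded functions $x\mapsto g^Tu_x$ from the dual basis. On the other hand, once the exchanges stop, every long dual vector $\ell_i$ gives such a function. So the dual vectors must be short.

## 4 Proof of Theorem 1

Lemma 1 reduces the theorem to finding a basis with $\operatorname{tr}M_T^{-1}=O(r/L)$. Lemmas 2–5 show that if probes rarely succeed, then correlations are small on average. Lemma 6 shows that large correlations are then exponentially rare. Lemmas 7 and 8 conclude that the exchanges produce the required basis.

In Sections 4.2–4.4, $r$ is sufficiently large, and we consider a round with $\alpha^2>16r/L$ and $N_0:=N(S_0)\le r^{1/4}$. Since $e^H$ and $1/\delta$ are $r^{o(1)}$, we have
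$$d_2\ge r^{0.6},\qquad d_0\le\alpha^2\le2d_0N_0 .$$
Every probed pair $(S,\sigma)$ satisfies
$$d_S\le\alpha\sigma,\qquad e^{-3H/2}d_0\le\alpha\sigma\le\delta^{3/2}d_0.\tag{6}$$

### 4.1 The setup and the deterministic stage

**Lemma 1.** *With probability at least $0.99$, the deterministic stage is well defined and the following holds for every basis $T\subseteq\mathcal X$. Let $\mathcal S$ consist of $T$ and the indices selected by (5). Then $(V_k^T)_{\mathcal S}$ is invertible, and*
$$\|E_{\mathcal S}(V_k^T)_{\mathcal S}^{-1}\|_F^2\le O(k/r)\,N(T)\,\|E\|_F^2 .$$

*Proof.* The stacked matrix in the setup has squared Frobenius norm $2k$, and so does its sample. The sampled Gram matrix is an unbiased average of $1600k^2$ independent terms of Frobenius norm $2k$. Its mean squared Frobenius error is thus at most $1/400$, and with probability at least $0.99$ the error is at most $1/2$. In that case
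$$\tilde V\tilde V^T\succeq I/2,\qquad\|\tilde E\|_F^2\le2\|E\|_F^2,\qquad\|\tilde E\|_2^2\le2\|E\|_F^2/r .$$

Each elimination preserves $WW^T=I$ and $YW^T=0$, and it adds $vv^T$ to $F$, where $v=y_i/|w_i|$. We claim that when $W$ has $d$ rows,
$$F\prec\Lambda_dI,\qquad \operatorname{tr}F(\Lambda_dI-F)^{-1}\le r/2 .$$
This holds for $d=k$. Suppose it holds for $d$. The left sides of (5) sum to at most $d=\sum_i|w_i|^2$, so a suitable index exists.

Raising the barrier to $\Lambda_{d-1}$ lowers the trace by at least $\Lambda_{d-1}\operatorname{tr}(FR^2)/(d-r/2)$. By the Sherman–Morrison formula, adding $vv^T$ raises it by $\Lambda_{d-1}v^TR^2v/(1-v^TRv)$. Inequality (5) implies that $v^TRv<1$ and that the rise is at most the fall. This proves the claim.

At the end, $\|Y\|_2^2\le\Lambda_r\le12k\|E\|_F^2/r^2$ and $\|Y\|_F^2\le r\Lambda_r/2$. Theorem 2 therefore applies, and it gives $W'W'^T\succeq I/2$ and $\|Y'\|_2^2\le3\Lambda_r/2$. Column scalings cancel in $Y_TW_T^{-1}$. Hence $\hat Y=Y-Y_TW_T^{-1}W$ satisfies
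$$\|\hat Y\|_F^2=\|Y\|_F^2+\|Y'_T(W'_T)^{-1}\|_F^2\le r\Lambda_r/2+3\Lambda_r|\mathcal X|\operatorname{tr}M_T^{-1}=O(r\Lambda_r)N(T).$$

Let $W^0,Y^0$ be the initial matrices. After a rotation of its rows, $W^0_{\mathcal S}$ is block triangular with invertible diagonal blocks. Also, $\hat Y$ vanishes on $\mathcal S$ and has the form $Y^0-ZW^0$. Thus $Z=Y^0_{\mathcal S}(W^0_{\mathcal S})^{-1}$, and $\|Z\|_F\le\|\hat Y\|_F$ by orthogonality. The lemma follows from
$$E_{\mathcal S}(V_k^T)_{\mathcal S}^{-1}=\big(\tilde E(W^0)^T+Z\big)(\tilde V\tilde V^T)^{-1/2}.\qquad\square$$

### 4.2 The effect of a probe

In a probe, write $d=d_S$, $|\nu|=\sum_x\nu_x$, $\Delta=\sum_x\omega_x\hat u_x\hat u_x^T$ and $B=\Delta(I+\Delta)^{-1}$. Note that $\Delta\succeq-I/2$. Define
$$a=\frac{t-\operatorname{tr}QB}{2},\qquad b=\frac{2}{s^2}\Big(t-d+\operatorname{tr}\big((I-Q)B\big)+|\nu|\Big),\qquad \Gamma=1+\frac{\operatorname{tr}JB+|\nu|}{2(t-d)} .$$

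**Lemma 2.** *Given $s$ and $\nu$, the variable $d_{S'}$ has mean $a$ and variance at most $a$, and $\mathbf EN(S')\le b$. Moreover, $\Gamma\geq0$ and*
$$ab\le\Gamma^2\,t(t-d)/s^2,\qquad b\le4\Gamma(t-d)/s^2.\tag{7}$$

*Proof.* Let $M_\nu=\sum_x\nu_xu_xu_x^T=s^2Q^{-1/2}(Q+\Delta)Q^{-1/2}$, and let
$$R=(M_S+M_\nu)^{-1}=s^{-2}Q^{1/2}(I+\Delta)^{-1}Q^{1/2}.$$
The sampled basis is determinantal. An element $u$ of weight $w$ is included with probability $wu^TRu$, and inclusions are negatively correlated. The variable $d_{S'}$ counts the members from the third family. So it has mean $(s^2/2)\operatorname{tr}R=a$ and variance at most $a$. Likewise, the expected number of omitted members of the first family is $\operatorname{tr}RM_\nu-d=t-d+\operatorname{tr}((I-Q)B)$.

By Cauchy–Binet, a subset $T$ of the first two families is returned with probability proportional to $(s^2/2)^{r-|T|}\operatorname{vol}(T)\prod_{i\in T}w_i$. By (1),
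$$\Pr(T)\operatorname{tr}M_T^+=\frac2{s^2}\sum_{i\in T}w_i\Pr(T-i).$$
Summing over $T$ bounds $\mathbf E\operatorname{tr}M_{S'}^+$ by $2/s^2$ times the expected omitted weight in the first two families. The second family has total weight $|\nu|-s^2/2$, so $\mathbf EN(S')\le b$.

Finally, $\Gamma$ is the arithmetic mean of the nonnegative numbers $2a/t$ and $s^2b/(2(t-d))$. This gives (7). $\square$

**Lemma 3.** *For each $s$, one of the three options for $\omega$ satisfies $\mathbf E\operatorname{tr}JB\le-\Omega((D_1+D_2)^{12})\,t$. All three satisfy $\mathbf E|\nu|\le2s^2$.*

*Proof.* The last claim holds because $\mathbf E\omega_x\le t\mu_x=ph_x$. Since $B=\Delta-\Delta^2+\Delta^3(I+\Delta)^{-1}$,
$$\operatorname{tr}JB\le\operatorname{tr}J\Delta-\operatorname{tr}J\Delta^2+2\operatorname{tr}|\Delta|^3.\tag{8}$$
By (3), coefficients bounded in absolute value by $\lambda t\mu_x$ give a matrix of spectral norm at most $\lambda$ and trace norm at most $\lambda t$. For the second option, $\operatorname{tr}J\Delta=-tD_1^2/4$, so (8) gives $\operatorname{tr}JB\le-tD_1^2/8$.

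Consider the third option. Let $v_x=\mathbf E\Xi_x^2=t\sum_z\mu_zc_{xz}^2j_{xz}^2\le1$. The Poisson moment formulas give $\mathbf E\Xi_x^4\le3v_x^2+v_x\le4v_x$. Hölder's inequality then gives $\mathbf E|\Xi_x|\ge v_x/2$.

Expand $\operatorname{tr}J\Delta^2=\sum_{x,z}\omega_x\omega_zc_{xz}j_{xz}$ and divide by $\theta^2$. There are three terms:

- The pure Poisson term has mean $t\,\mathbf E_\mu j_{xx}\ge-tD_1$.
- The cross term is $tD_2\mathbf E_\mu|\Xi_x|$, whose mean is at least $tD_2^2/2$.
- The remaining term has absolute value at most $tD_2^2/4$.

Hence $\mathbf E\operatorname{tr}J\Delta^2\ge\theta^2t(D_2^2/4-D_1)$. Also, $\mathbf E\operatorname{tr}J\Delta\le\theta tD_1$.

The positive semidefinite matrix $\Delta_0=\sum_x(\xi_x+t\mu_x)\hat u_x\hat u_x^T$ satisfies $\mathbf E\operatorname{tr}\Delta_0^3=\operatorname{tr}(Q^3+3Q^2+Q)\le5t$. The coefficients of $\Delta/\theta-\Delta_0$ are bounded by $3t\mu_x/2$. By Minkowski's inequality,
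$$\mathbf E\operatorname{tr}|\Delta|^3\le(5^{1/3}+3/2)^3\theta^3t\le34\theta^3t .$$
Thus (8) gives $\mathbf E\operatorname{tr}JB\le t(D_1-\theta^2D_2^2/8)$. Use the third option if $D_1\le\theta^2D_2^2/16$, and the second otherwise. $\square$

Call a probed pair *stuck* if a probe returns an improvement with probability less than $\delta^4$. For given $d$, let $t^*(s)>d$ solve $t^*(t^*-d)=\alpha^2s^2$, and set
$$f_d^*(\sigma)=2\int_0^\sigma\frac{t^*(s)-d}{s}\,ds=2(t^*(\sigma)-d)-d\log\frac{t^*(\sigma)}d .$$
The last term is zero when $d=0$. We have $f_d^*(\sigma)\le f_0^*(\sigma)=2\alpha\sigma$. Finally, define $\chi(S)=d_S\,\mathbf E_\mu c_{xz}^4$, where $\mu$ and $c$ are attached to $P_S$.

**Lemma 4.** *Let $(S,\sigma)$ be stuck, and let $d=d_S$.*

*(i) We have $f_S(\sigma)\ge f_d^*(\sigma)-14\delta\alpha\sigma$.*

*(ii) If $\sigma=d/(\epsilon\alpha)$ and $f_S(\sigma)\le f_d^*(\sigma)+\delta\alpha\sigma$, then $\chi(S)\le\eta^4$.*

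*Proof.* We may assume $f_S(\sigma)\le3\alpha\sigma$. Then $t(s)-d\le3\alpha\sigma$ for $s\le\sigma$.

Suppose a probe has $ab\le(1-4\delta)\alpha^2$, and either $\omega=0$ or $\Gamma\le1$. We claim that it returns an improvement with probability at least $\delta/2$. By (6) and (7),
$$b\le12\alpha/(\delta^2\sigma)+2\le e^{2H}N_0/2 .$$
By Markov's and Chebyshev's inequalities, with probability at least $\delta/(1+\delta)-\delta/4$ we have both
$$N(S')\le(1+\delta)b,\qquad d_{S'}\le a+2\sqrt{a/\delta}\le(1+\delta)a+\delta^{-2}.$$
Then $\Psi(S')\le(1+\delta)^2ab+r^{1/3}\le(1-\delta)\alpha^2$, which proves the claim.

Call $s\in[\delta\sigma,\sigma]$ *lucky* if a probe conditioned on $s$ succeeds with probability at least $\delta^2$. The lucky values have total length at most $\delta^2\sigma$. Put $y=(t-d)/s$ and $y^*=(t^*-d)/s\le\alpha$.

(i) For $\omega=0$ we have $ab=t(t-d)/s^2+t$, and $t\le4\alpha\sigma\le\delta\alpha^2$. So every $s\in[\delta\sigma,\sigma]$ that is not lucky satisfies $t(t-d)\ge(1-5\delta)\alpha^2s^2$. For these $s$ we get $y\ge(1-5\delta)y^*$. It follows that
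$$\int_0^\sigma(y^*-y)_+\,ds\le7\delta\alpha\sigma ,$$
and (2) gives (i).

(ii) The hypothesis and the last display give $\int_0^\sigma|y-y^*|\,ds\le15\delta\alpha\sigma$. Thus $|y-y^*|\le\sqrt\delta\,\alpha$ outside a set of length $15\sqrt\delta\,\sigma$. Call $s\in[\epsilon\sigma,\sigma]$ *regular* if it satisfies this inequality and is not lucky. Since $y^*\ge\alpha/2$ on this interval, every regular $s$ has
$$\alpha/3\le y\le2\alpha,\qquad t(t-d)/s^2\le(1+2\sqrt\delta)^2\alpha^2,\qquad s^2/(t-d)\le3\delta^{3/2}.$$

Suppose $D_1+D_2\ge\epsilon^4$ at a regular $s$. As $\sqrt\delta=\epsilon^{50}$, Lemma 3 provides an option with $\mathbf E\Gamma\le1-9\sqrt\delta$. For that option, $\Gamma\le1-3\sqrt\delta$ with probability at least $6\sqrt\delta$. By (7) and the claim above, $s$ is lucky, a contradiction. Therefore $D_1+D_2<\epsilon^4$ on $[\epsilon\sigma,\sigma]$, outside a set of length $16\sqrt\delta\,\sigma$.

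Let $\kappa(s)=\mathbf E_\mu c_{xz}^4$, computed for $Q_s$. By (3), $\kappa\le1/t$. We have
$$s\,\frac{dQ}{ds}=2Q(I-Q)=\frac2{1+\beta}\left(\beta Q+Q^{1/2}JQ^{1/2}\right).$$
The expression $\kappa=t^{-2}p^2\sum_{x,z}(u_x^TQu_z)^4/(h_xh_z)$ is unchanged when $Q$ is rescaled, so the term $\beta Q$ contributes nothing to its derivative. Hence
$$s\kappa'=\frac2{1+\beta}\,\mathbf E_\mu\left[4c_{xz}^3j_{xz}-2c_{xz}^4j_{xx}-2\kappa j_{xx}\right].$$
By Cauchy–Schwarz and (3), $|s\kappa'|\le8(\sqrt{D_2}+D_1)/t$.

Both $[\sigma/2,\sigma]$ and $[\epsilon\sigma,2\epsilon\sigma]$ contain regular points. By monotonicity, $t(\sigma)\ge d/(6\epsilon)$ and $t(\epsilon\sigma)\le5d$. Using $t\ge d$, we obtain
$$d\,\kappa(\epsilon\sigma)\le6\epsilon+\frac8{\epsilon\sigma}\int_{\epsilon\sigma}^\sigma(\sqrt{D_2}+D_1)\,ds=O(\epsilon).$$

It remains to pass from $Q=Q_{\epsilon\sigma}$ to $P=P_S=Q^{1/2}PQ^{1/2}$. Write
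$$\chi(S)=\frac{p^2}{d}\sum_{x,z}\frac{(u_x^TPu_z)^4}{(u_x^TPu_x)(u_z^TPu_z)} .$$
The pairs in which some index $x$ has $u_x^TPu_x<\epsilon^{1/3}h_x$ contribute at most $2\epsilon^{1/3}t/d$. The other pairs contribute at most $\epsilon^{-2/3}t^2\kappa/d$, because
$$\mathbf E_\mu(\hat u_x^TP\hat u_z)^4=\left|P^{\otimes4}\,\mathbf E_\mu\hat u_x^{\otimes4}\right|^2\le\kappa .$$
Thus $\chi(S)=O(\epsilon^{1/3})=O(\eta^5)$, which is at most $\eta^4$. $\square$

### 4.3 Correlations along the pivoting sequence

**Lemma 5.** *Fix $0\le d\le d_1$ and a number $\sigma$ that satisfies (6) with $d_S=d$. Then $f_{S^{(d)}}(\sigma)\le f_d^*(\sigma)+\delta\alpha\sigma$ with probability at least $1-e^{-\delta\alpha\sigma/2}$.*

*Proof.* Let $z>0$, and put each $x$ into a set $\mathcal J$ independently with probability $zp/(1+zp)$. The determinant is affine in each rank-one term, so
$$\mathbf E\det\Big(M_{S_0}+\sum_{x\in\mathcal J}u_xu_x^T+\sigma^2I\Big)\le\det\big(M_{S_0}+(z+\sigma^2)I\big)\le\operatorname{vol}(S_0)(z+\sigma^2)^{d_0}e^{(z+\sigma^2)(N_0-1)} .$$
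Each set $\mathcal J$ has probability at least $e^{-z}(zp)^{|\mathcal J|}$. Keep only those for which $S=S_0\sqcup\mathcal J$ is a state with $d_S=d$. For these, the determinant equals $\sigma^{2d}\operatorname{vol}(S)e^{f_S(\sigma)}$. Comparing with (4),
$$\mathbf Ee^{f_{S^{(d)}}(\sigma)}\le\binom{d_0}{d}^{-1}(z/\sigma^2)^d(1+\sigma^2/z)^{d_0}e^{(z+\sigma^2)N_0}.$$
Take $z=\sigma^2d_0/t^*(\sigma)$, so that $zN_0\le t^*(\sigma)-d$. Use $\binom{d_0}d\ge(d_0-d)^d/d!$ and $d!\le er(d/e)^d$. The logarithm of the right side is then at most
$$f_d^*(\sigma)+2d^2/d_0+\log(er)+\sigma^2N_0\le f_d^*(\sigma)+\delta\alpha\sigma/2 .$$
Markov's inequality finishes the proof. $\square$

Put $S^*=S^{(d_2)}$. Call $S^*$ *diffuse* if, for the $\mu$ and $c$ attached to $P_{S^*}$, some set $\mathcal A$ satisfies
$$\mu(\mathcal A)\ge1-2\eta,\qquad \Pr\nolimits_\mu\left(x,z\in\mathcal A,\ |c_{xz}|>L^{-50}\right)\le e^{-H/2}/d_2.\tag{9}$$

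**Lemma 6.** *Let $\mathcal E$ be the event that $\chi(S^{(d)})\le\eta^4$ for all $d_2<d\le d_1$. The probability that $\mathcal E$ holds and $S^*$ is not diffuse is $o(1)$.*

*Proof.* Condition on $S^{(d_1)}$. Let $P_d$ and $\mu^d$ belong to $S^{(d)}$. For $x,z$ in the support of $\mu^{d_1}$, define
$$G_d(x,z)=\frac{d_1}{d}\cdot\frac{u_x^TP_du_z}{|P_{d_1}u_x|\,|P_{d_1}u_z|}.$$
Then $\mu_x^d=G_d(x,x)\mu_x^{d_1}$ and $\mathbf E_{\mu^{d_1}}G_d(x,z)^2=1/d$.

If the pivot at level $d$ is $i$, then $P_{d-1}=P_d-\hat u_i\hat u_i^T$. Put $\varphi_x=G_d(x,x)^{1/2}c_{xi}$, with $\varphi_x=0$ if $G_d(x,x)=0$. Let $\mathbf E'$ be the expectation over this pivot. By (3),
$$G_{d-1}(x,z)-G_d(x,z)=-\frac d{d-1}\left(\varphi_x\varphi_z-\mathbf E'\varphi_x\varphi_z\right).$$
So $G_d(x,z)$ is a martingale as $d$ decreases. Its squared increment plus its conditional variance is $O(v_x+v_z)$, where $v_x=\varphi_x^4+\mathbf E'\varphi_x^4$.

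Stop the index $x$ as soon as $|G_d(x,x)-1|>\eta$ or $\chi(S^{(d)})>\eta^4$, and at level $d_2$ at the latest. Let $V_x$ be the sum of $v_x$ over the steps taken until then. Level $d$ contributes at most $4\eta^4/d$ to $\mathbf E\sum_x\mu_x^{d_1}V_x$. This expectation is therefore $O(H\eta^4)$.

Let $\mathcal A$ consist of those $x$ for which $V_x\le\eta$ and the stopped martingale $G_d(x,x)$ stays within $\eta$ of $1$. Doob's and Markov's inequalities give $\mathbf E\mu^{d_1}(\mathcal A^c)=O(H\eta^2)$. Hence $\mu^{d_1}(\mathcal A^c)\le\eta$ with probability $1-o(1)$. On $\mathcal E$, this gives the first part of (9).

Put $\vartheta=L^{-50}$. Suppose that $\mathcal E$ holds, that $x,z\in\mathcal A$, and that $|c_{xz}|>\vartheta$ at level $d_2$. Then $|G_{d_2}(x,z)|>\vartheta/2$. The total and predictable quadratic variations of $G_d(x,z)$ are $O(\eta)$, so every increment is smaller than $\vartheta/8$.

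Consequently, either $|G_{d_1}(x,z)|\ge\vartheta/8$, or the martingale first reaches absolute value $\vartheta/8$ and then moves by at least $\vartheta/4$. Apply Doob's inequality to the first passage, and apply Theorem 3 from that time on. The supposed event has probability at most
$$64\vartheta^{-2}\left(G_{d_1}(x,z)^2+2e^{-\Omega(\vartheta^2/\eta)}\,\mathbf EG_{d_2}(x,z)^2\right).$$
Since $\vartheta^2/\eta=L^{100}$, the $\mu^{d_1}$-average of this bound is $O(L^{100}e^{-H}/d_2)$. On $\mathcal E$ we have $\mu^{d_2}\le2\mu^{d_1}$ on $\mathcal A$. Markov's inequality now gives the second part of (9). $\square$

### 4.4 Bounding the dual basis after the exchanges

In this subsection we condition on $S^*$, and we assume that it is diffuse and that $\Psi(S^*)\le10\alpha^2$. Write $d=d_2$. For a subset $S\subseteq S^*$ that omits at most $q$ elements, define
$$e_x=\rho^2\left(1+u_x^T(M_S+\rho^2I)^{-1}u_x\right).$$
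By (1), $N(S)\le N(S^*)\le10\alpha^2/d$. Therefore
$$e_x\ge u_x^TP_Su_x,\qquad \mathbf E_x(e_x-u_x^TP_Su_x)\le\rho^2N(S)\le10d/L^4.\tag{10}$$
Call a unit vector $g$ *flat for $S$* if
$$\mathbf E_x\left((g^Tu_x)^2-L^3e_x/d_S\right)_+\le\zeta^2 .$$

**Lemma 7.** *Fix such an $S$ and a subspace $\mathcal K\supseteq\ker M_S$ of dimension at most $d_S+1$. Complete $S$ to a basis by pivoting. With probability $1-e^{-\Omega(d/L^9)}$, every flat $g\in\mathcal K$ has nonzero inner product with at least two of the added vectors.*

*Proof.* We first show that the flat vectors in $\mathcal K$ have small Gaussian width. Use $h,\mu,c$ attached to $P_{S^*}$, and put $\bar u_x=u_x\sqrt{d/h_x}$. Then $\mathbf E_\mu\bar u_x\bar u_x^T\preceq I$.

Let $\gamma$ be a centered Gaussian vector with covariance $P_{S^*}/d$. The variables $\gamma_x=\gamma^T\bar u_x$ are standard normal with correlations $c_{xz}$, and $\gamma=\mathbf E_\mu\gamma_x\bar u_x$. Set
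$$\tau=L^{15},\qquad \phi(y)=\tau^{-1}e^{-\tau^2/2}\sinh(\tau y).$$
Gaussian integration gives
$$\mathbf E|\phi(\gamma_x)|\le1/\tau,\qquad \mathbf E\phi(\gamma_x)\gamma_z=c_{xz},\qquad \mathbf E\phi(\gamma_x)\phi(\gamma_z)=\tau^{-2}\sinh(\tau^2c_{xz}).$$
Let $\Pi$ be the projection onto $\mathcal K$, and let $w=\Pi\,\mathbf E_\mu[1_{\mathcal A}(\phi(\gamma_x)-\gamma_x)\bar u_x]$. For $g\in\mathcal K$,
$$\gamma^Tg=\mathbf E_\mu[1_{\mathcal A}\phi(\gamma_x)\,g^T\bar u_x]+\mathbf E_\mu[1_{\mathcal A^c}\gamma_x\,g^T\bar u_x]-w^Tg.\tag{11}$$

We bound the expected supremum of each term over flat $g$. Put $\bar e_x=(L^3e_xd/(d_Sh_x))^{1/2}$. This function does not depend on $g$, and $\mathbf E_\mu\bar e_x^2\le2L^3$ by (10). For flat $g$, the function $(|g^T\bar u_x|-\bar e_x)_+$ has $L^2(\mu)$ norm at most $\zeta$. So the first term of (11) contributes at most $\sqrt{2L^3}/\tau+\zeta e^{\tau^2/2}$. The second contributes at most $\sqrt{2\eta}$, by Cauchy–Schwarz.

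For the third term, let $K_{xz}=\tau^{-2}\sinh(\tau^2c_{xz})-c_{xz}$ on $\mathcal A\times\mathcal A$, and let $K_{xz}=0$ elsewhere. Then
$$\mathbf E|w|^2=\mathbf E_\mu[K_{xz}\,\bar u_x^T\Pi\bar u_z]\le\left(\dim\mathcal K\cdot\mathbf E_\mu K_{xz}^2\right)^{1/2}.$$
If $|c_{xz}|\le L^{-50}$, then $|K_{xz}|\le\tau^4|c_{xz}|^3\le L^{-40}|c_{xz}|$. So (3) and (9) give $\mathbf E_\mu K_{xz}^2\le(L^{-80}+e^{2\tau^2-H/2})/d$. Hence $\mathbf E|w|=O(L^{-20})$.

A standard Gaussian vector in $\mathcal K$ is $\sqrt d\,\gamma$ plus a component in at most $q+1$ dimensions. The flat vectors thus have Gaussian width $O(L^{-27/2}\sqrt d)$. By Theorem 4(a), they have an $L^{-9}$-net $\mathcal N$ of size $e^{O(d/L^9)}$.

We now turn to the pivots. From here on, $h$ and $\mu$ are attached to $P_S$, and $\bar u_x=u_x\sqrt{d_S/h_x}$. Draw $n'=\lfloor d/(20L^3)\rfloor$ independent proposals from $\mu$. Accept a proposal $x$ with probability $u_x^TPu_x/h_x$, where $P$ is the kernel projection of the current state. The accepted proposals generate the first pivots.

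Each proposal is rejected with conditional probability at most $n'/d_S\le1/(20L^3)$. So there are at most $n'/(10L^3)$ rejections, except with probability $e^{-\Omega(d/L^6)}$.

Let $\psi(y)=\min\{|y|,1\}$. Let $\Sigma(g)$ be the sum of $\psi(g^T\bar u_x)$ over all proposals. For flat $g$, (10) gives
$$L^3\,\mathbf E_\mu\psi(g^T\bar u_x)\ge\mathbf E_x\min\{(g^Tu_x)^2,L^3h_x/d_S\}\ge1-\zeta^2-10/L\ge1/2 .$$
By Chernoff's bound and a union bound, $\Sigma(g)\ge n'/(4L^3)$ for all $g\in\mathcal N$, except with probability $e^{-\Omega(d/L^6)}$.

By Theorem 4(b), the supremum of $\Sigma(v)$ over $v\in\mathcal K$ with $|v|\le L^{-9}$ has mean at most
$$L^{-9}\left(n'+4\sqrt{n'\dim\mathcal K}\right)=O(d/L^9).$$
Changing one proposal changes this supremum by at most $1$. By the bounded differences inequality, it is at most $n'/(20L^3)$, except with probability $e^{-\Omega(d/L^9)}$.

The function $\psi$ is subadditive. So for every flat $g\in\mathcal K$, the accepted proposals contribute at least $(\frac14-\frac1{20}-\frac1{10})n'/L^3>1$ to $\Sigma(g)$. Each of them contributes at most $1$. $\square$

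The exchanges change the law of the basis. The next lemma shows that the change is too small to overcome the exponential bound of Lemma 7.

**Lemma 8.** *With probability $1-o(1)$, the basis $T$ at the end of step 2 of the round has the following property. If $\mathcal Z<\zeta^2\alpha^2/L$ and $f_T(\rho)\le3\alpha\rho$, then $\operatorname{tr}M_T^{-1}\le14\alpha^2/L$.*

*Proof.* Label a member of $T$ *old* if it has been present ever since $S^*$, and *new* otherwise. Let $T^\circ$ be the old part. With $\lambda=qd/\alpha^2$, define a measure on labeled bases by
$$\pi(T)=\lambda^{|S^*\setminus T^\circ|}\,p^{|T\setminus T^\circ|}\operatorname{vol}(T)/\operatorname{vol}(S^*).$$
By (4), $\pi$ dominates the law of $S^{(0)}$. Conditioned on $T^\circ=S$, it is the law of pivoting from $S$. Its total mass is
$$\sum_{S\subseteq S^*}\lambda^{|S^*\setminus S|}\frac{\operatorname{vol}(S)}{\operatorname{vol}(S^*)}=\det(I+\lambda M_{S^*}^+)\le e^{10q}.$$

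For $T'=T-i+x$ we have $\operatorname{vol}(T')=X_{ix}^2\operatorname{vol}(T)$. Hence $\pi(T)pX_{ix}^2$ equals $\pi(T')/\lambda$ if $i$ is old, and $p\,\pi(T')$ if $i$ is new. For a reachable $T'$, there are at most $2d$ choices of $x$, at most $q$ choices of an old $i$, and at most $1/p$ choices of a new $i$. The sum of $\pi(T)pX_{ix}^2$ over all predecessors of $T'$ is thus at most
$$2d(q/\lambda+1)\pi(T')\le4\alpha^2\pi(T').$$
An exchange occurs only when $\mathcal Z\ge\zeta^2\alpha^2/L$. By induction, the probability of reaching $T$ after exactly $j\le q$ exchanges is at most $(4L/\zeta^2)^j\pi(T)$.

The dual vector $\ell_i$ is orthogonal to every member of $T$ other than $i$. It lies in $\ker M_{T^\circ}$ if $i$ is new, and in $\ker M_{T^\circ-i}$ if $i$ is old. Apply Lemma 7 to these at most $r+1$ subspaces. The probability that the final basis has some $\ell_i/|\ell_i|$ flat for $T^\circ$ is at most
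$$(q+1)(4L/\zeta^2)^q\,e^{10q}\,(r+1)\,e^{-\Omega(d/L^9)}=o(1),$$
because $qH=o(d/L^9)$. Assume that no dual vector is flat.

Put $R=(M_T+\rho^2I)^{-1}$ and $a_i=1-u_i^TRu_i\geq0$. By (2), $\sum_ia_i=\rho^2\operatorname{tr}R\le3\alpha\rho$. The determinant formula for a rank-two update gives
$$e^{f_{T-i+x}(\rho)-f_T(\rho)}=\frac{a_i(1+u_x^TRu_x)+(u_i^TRu_x)^2}{X_{ix}^2}.$$
Take $e_x$ for $S=T^\circ$, so that $1+u_x^TRu_x\le e_x/\rho^2$. Every pair that is not useful then satisfies
$$X_{ix}^2\le2a_ie_x/\rho^2+2(u_i^TRu_x)^2 .$$
Let $\varepsilon_i=\mathbf E_x(X_{ix}^2-2a_ie_x/\rho^2)_+$. Since $\sum_i\mathbf E_x(u_i^TRu_x)^2\le\operatorname{tr}R\le3L^2\alpha^2/d$, we get
$$\sum_i\varepsilon_i\le\mathcal Z+6L^2\alpha^2/d\le2\zeta^2\alpha^2/L .$$
As $\ell_i/|\ell_i|$ is not flat, either $L^3|\ell_i|^2/d_S<2a_i/\rho^2$ or $\zeta^2|\ell_i|^2<\varepsilon_i$. Using $d_S\le2d$, we conclude that
$$\operatorname{tr}M_T^{-1}=\sum_i|\ell_i|^2\le\frac{4d}{L^3\rho^2}\cdot3\alpha\rho+\frac{2\alpha^2}L=\frac{14\alpha^2}L.\qquad\square$$

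### 4.5 Completing the proof of Theorem 1

Let $r$ be large. Initially $\Psi(\emptyset)=r+1$ and $N(\emptyset)=1$. The rounds end after at most $\delta^{-1}\log L+1$ improvements. Every round therefore starts with $\alpha^2\le r+1$ and
$$N_0\le\exp\left(O(H\delta^{-1}\log L)\right)\le\exp\left((\log r)^{0.31}\right)\le r^{1/4},$$
as we assumed.

In a given round, the following statements all hold with probability at least $0.9-o(1)$.

- If some probed pair is not stuck, then an improvement is found.
- The bound of Lemma 5 holds for $(S^{(0)},\rho)$ and for every probed pair $(S^{(d)},d/(\epsilon\alpha))$.
- We have $\Psi(S^*)\le10\alpha^2$. This uses the supermartingale property and Markov's inequality.
- The exceptional events of Lemmas 6 and 8 do not occur.

Suppose that they hold and that no improvement is found. Then every probed pair is stuck. Lemmas 4(ii) and 6 show that $S^*$ is diffuse. Lemmas 4(i) and 5 give
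$$(2-14\delta)\alpha\rho\le f_T(\rho)\le f_{S^{(0)}}(\rho)\le(2+\delta)\alpha\rho .$$
Each exchange lowers $f_T(\rho)$ by at least $\log2$, and $15\delta\alpha\rho<q\log2$. So the exchanges stopped because $\mathcal Z<\zeta^2\alpha^2/L$. Lemma 8 gives $\Psi(T)\le1+14(r+1)/L\le16r/L$.

Each round thus reaches the target or finds an improvement with probability at least $1/2$. Within $r$ rounds we have $\Psi(S)\le16r/L$, with probability $1-o(1)$. By the supermartingale property, the final pivots then give a basis with $N(T)\le160r/L$ with probability at least $0.9$. For bounded $r$, pivoting alone gives $N(T)\le10(r+1)=O(r/L)$ with probability at least $0.9$.

Combining this with Lemma 1, with probability at least $0.8$ the matrix $Z=E_{\mathcal S}(V_k^T)_{\mathcal S}^{-1}$ satisfies
$$\|Z\|_F^2=O(k/L)\|E\|_F^2.\tag{12}$$
For $C=A_{\mathcal S}$ we have $A-C(V_k^T)_{\mathcal S}^{-1}V_k^T=E-ZV_k^T$. Hence
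$$\|A-P_CA\|_2^2\le\|A-P_CA\|_F^2\le\|E\|_F^2+\|Z\|_F^2=O(k/L)\|E\|_F^2,$$
which proves the Frobenius norm bound.

For the spectral norm bound, note that $\|E\|_F^2\le(n-k)\|E\|_2^2$, so $r\le\bar k$. If $r=k$, then $r=\bar k$ and the bound follows. Otherwise $\|E\|_F^2\le2r\|E\|_2^2$, and the bound follows because $r/\log^{c_0}(2r)$ increases with $r$. $\square$

*Proof of Corollary 1.* Complete the given matrix $V$ to an orthogonal matrix $[V,V_\perp]$, and take $A=[2V,V_\perp]^T$. Then we may take $V_k=V$, and we have $\|E\|_F^2=n-k$ and $r=\bar k$. Put $U=(V^T)_{\mathcal S}$. Orthogonality gives
$$I=U^TU+E_{\mathcal S}^TE_{\mathcal S}=U^T(I+Z^TZ)U .$$
So $\|U^{-1}\|_F^2=k+\|Z\|_F^2$, and (12) applies. $\square$

## Appendix

We use the following published results.

**Theorem 2 ([CNW]).** *Let $\|X\|_2\le1$ and $\|X\|_F^2\le2r$. A deterministic polynomial-time algorithm finds a diagonal matrix $D$ with $O(r)$ nonzero entries such that $\|XD^2X^T-XX^T\|_2\le1/2$.*

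**Theorem 3 ([BT]).** *Let $M$ be a square-integrable martingale with $M_0=0$, total quadratic variation $[M]$ and predictable quadratic variation $\langle M\rangle$. For all $a,b>0$,*
$$\Pr\left(|M_j|\ge a,\ [M]_j+\langle M\rangle_j\le b\right)\le2e^{-a^2/(2b)}.$$

**Theorem 4 (see [LT]).**

*(a) (Sudakov's inequality.) Let $\mathcal G$ be a bounded Euclidean set with Gaussian width $w=\mathbf E\sup_{g\in\mathcal G}\gamma^Tg$, where $\gamma$ is a standard Gaussian vector. Then $\mathcal G$ contains an $\varepsilon$-net of size $e^{O(w^2/\varepsilon^2)}$.*

*(b) (Symmetrization and contraction.) Let $z_i$ be independent random vectors, and let $\psi$ be $1$-Lipschitz with $\psi(0)=0$. Then*
$$\mathbf E\sup_{|v|\le\varepsilon}\Big|\sum_i\big(\psi(v^Tz_i)-\mathbf E\psi(v^Tz_i)\big)\Big|\le4\varepsilon\Big(\sum_i\mathbf E|z_i|^2\Big)^{1/2}.$$
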